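# A short proof of the Lax equations for face-centered quad equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kels constructed Lax matrices for lattice equations that are consistent around a face-centered cube, and verified their Lax equations by separate symbolic computations. We give a proof that can be checked by hand and covers all his cases and normalisations. Each Lax matrix splits into two factors, the inner factors cancel, and what remains depends on the corner variables through a single scalar.

## 1. Known results and what is new

Kels [1] introduced five-point lattice equations of types A, B and C that satisfy *consistency-around-a-face-centered-cube* (CAFCC). In [2] he read four corner equations of the cube as $2\times2$ matrices $L_1,\dots,L_4$. CAFCC makes $L_4L_2$ and $L_3L_1$ proportional. The main result of [2], Propositions 4.1–4.8, is that with explicit normalisations
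$$L_4L_2=L_3L_1 \tag{1}$$
on solutions of a type-A or type-B equation. The propositions comprise seventeen cases. Each proof displays the outcome of expanding and factorising $L_4L_2-L_3L_1$, a function of five variables and five parameters, without the intermediate steps. I know of no other proof. The sequel [3] extends the construction to type-C equations.

**What is new** is a proof of all eight propositions that avoids these expansions. Fifteen cases follow from three short lemmas, by one argument for type A and one for type B. The other two take a few lines each. The proof explains the normalisations, and in the fifteen cases it shows why $L_4L_2-L_3L_1$ has rank one. It assumes neither CAFCC nor the consistency of any quad equation.

**Credit.** The product ("four-leg") forms of the equations are due to Kels [1, 2]. Three-leg forms, and their link with zero curvature for Toda-type systems, come from Bobenko–Suris [4] and Adler–Bobenko–Suris [5]. Lemma 1 is an abstract form of a telescoping identity of Adler and Suris [6, §3], who also argue by moving the centre of a three-leg form. Lemmas 2 and 3 are versions, with exact scalar factors, of known facts about three-leg forms; see [5] and [7, §2]. Everything we use is proved below.

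The appendix matches our notation with the formulas printed in [2]. It also corrects three misprints there, in each case using other formulas of [2].

## 2. The matrices and the theorem

As in [2], formulas are identities between rational functions, after adjoining a square root where needed.

**Matrices.** If $P$ is affine in each of $u$ and $v$, define the matrix $[P]=[P]_{u\to v}$ by
$$P=(1,\,-v)\,[P]\binom u1 .$$
It represents the Möbius map $u\mapsto v$ defined by $P=0$; this is the construction of [2, §3]. Note that $[u-v]=I$.

**Legs.** Pairs $a=(a^+,a^-)$ are multiplied componentwise. Put
$$\bar a=(a^-,a^+),\qquad \langle a\rangle=a^+-a^- .$$
There are two families of equations, each with a shift $x_{p/r}$ and a leg $f$:
$$\begin{array}{lll}
\text{multiplicative:}& x_{p/r}=px/r,& f_{pq}(x,y)=(px-qy,\ qx-py),\\[2pt]
\text{additive:}& x_{p/r}=x+\delta(p-r),& f_{pq}(x,y)=(x-y+\delta(p-q),\ x-y-\delta(p-q)).
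\end{array}$$
Put $\epsilon=r$ in the first family and $\epsilon=1$ in the second. Then
$$f_{pq}(x,y)=\bar f_{qp}(x,y)=-f_{qp}(y,x)=\epsilon\,(x_{p/r}-y_{q/r},\ x_{q/r}-y_{p/r}). \tag{2}$$
A second kind of leg is $c_{pr}(x,u)=(u-\phi(x_{p/r}),\,1)$, with $\phi$ as in the table below.

**Equations.** Kels's polynomials of types A and C, other than $C1$, have the form
$$P(x;x_a,x_b,x_c,x_d;\alpha,\beta)=\frac{\langle \bar g_{\beta_1\alpha_1}(x,x_c)\,E\,g_{\beta_2\alpha_1}(x,x_d)\rangle}{\kappa(x)},\qquad E=f_{\beta_1\alpha_2}(x,x_a)\,f_{\alpha_2\beta_2}(x,x_b), \tag{3}$$
in all the cases covered by his propositions. The data are as follows.

| $P$ | family | $g$ | $\kappa(x)$ | $\phi(t)$ | $b_z(t)$ |
|---|---|---|---|---|---|
| $\alpha_1\alpha_2\beta_1\beta_2\,A3_{(0)}$ | mult. | $f$ | $-x$ | | |
| $A2_{(\delta;0)}$ | add. | $f$ | $-2\delta$ | | |
| $C3_{(\delta_1;0;0)}$ | mult. | $c$ | $1$ | $\delta_1/t$ | $(t-\delta_1/z,\ 1)$ |
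| $C2_{(\delta;0;0)}$ | add. | $c$ | $1$ | $-t/\delta$ | $(t+\delta z,\ 1)$ |
| $C3_{(1/2;0;1/2)}$ | mult. | $c$ | $1$ | $(t+t^{-1})/2$ | $(t-\zeta_+,\ t-\zeta_-)$ |
| $C2_{(1;0;1)}$ | add., $\delta=1$ | $c$ | $1$ | $t^2$ | $(t-\zeta_+,\ t-\zeta_-)$ |

Here $\zeta_\pm$ are the roots of $\phi(\zeta)=z$, in either fixed order. Kels's cases are $\delta,\delta_1\in\{0,1\}$. In rows 2 and 4 we treat $\delta$ as an indeterminate and specialise at the end; $P$ is a polynomial in $\delta$.

The type-B equation belonging to each of the last four rows is, up to a nonzero factor,
$$B(z;x_a,x_b,x_c,x_d;\alpha,\beta)=\langle b_z(X_a)\,\bar b_z(X_b)\,\bar b_z(X_c)\,b_z(X_d)\rangle=0, \tag{4}$$
where
$$X_a=(x_a)_{\alpha_2/\beta_1},\quad X_b=(x_b)_{\alpha_2/\beta_2},\quad X_c=(x_c)_{\alpha_1/\beta_1},\quad X_d=(x_d)_{\alpha_1/\beta_2}.$$

**The Lax equations.** In both constructions $L_3L_1=\Pi(x,y,r)$ and $L_4L_2=\Pi(x',y',r')$ for one function $\Pi$. We write these as $\Pi$ and $\Pi'$. The centre of the face is $z$, and $\lambda$ is the spectral parameter.

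*Type A* (Propositions 4.1–4.4 of [2]). Take any row and a sign $\sigma$, and put
$$L(x;x_a,x_b;\alpha,\beta)=\frac{[P]_{x_c\to x_d}}{\mu(\beta_1)\,\nu(\beta_2)\,E^\sigma}.$$
The pair $(\mu(t),\nu(t))$ is $(\alpha_1\mp t,\ \alpha_1\pm t)$ in row 1, either $(\alpha_1-t,1)$ or $(1,\alpha_1-t)$ in row 2, and $(1,1)$ otherwise. Let $A$ be the polynomial in row 1 or row 2, according to the family. The product and the equation are
$$\Pi=L(y;x,z;(\lambda,q),(p,r))\;L(x;z,y;(\lambda,p),(r,q)),$$
$$A(z;y,x,y',x';(r',r),(q,p))=0. \tag{5}$$

*Type B* (Propositions 4.6 and 4.7). Take one of the last four rows and put
$$L(x;x_a,x_c;\alpha,\beta)=\frac{[P]_{x_d\to x_b}}{b^-_{x_c}(x_{\beta_1/\alpha_1})}.$$
The product and the equation are
$$\Pi=L(y;x,z;(r,p),(q,\lambda))^{-1}\,L(x;y,z;(r,q),(p,\lambda)),$$
$$B(z;y',y,x',x;(p,q),(r',r))=0. \tag{6}$$

Propositions 4.5 and 4.8 use the same two products, with matrices derived from $C1$. These are written out in Section 6.

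**Theorem** (Kels). *In every case, $\Pi'=\Pi$ on solutions of the corresponding equation. Conversely, for generic $z$ and parameters, $\Pi'=\Pi$ only on solutions.*

## 3. Gluing and symmetry

For a pair $g$ of affine functions $g^\pm(w)=g^\pm_1w+g^\pm_0$, put $\Delta(g)=g_1^-g_0^+-g_0^-g_1^+$. Then
$$\langle\bar g(u)g(v)\rangle=\Delta(g)\,(u-v). \tag{7}$$

**Lemma 1 (gluing).** *For pairs $a,g,d$ of affine functions,*
$$[\langle\bar g(w)d(v)\rangle]_{w\to v}\;[\langle a(u)g(w)\rangle]_{u\to w}=\Delta(g)\,[\langle a(u)d(v)\rangle]_{u\to v}.$$

*Proof.* For scalar affine functions, $[a(u)h(w)]=\binom{h_0}{-h_1}(a_1,a_0)$. Hence
$$[k(w)d(v)]\,[a(u)h(w)]=(k_1h_0-k_0h_1)\,[a(u)d(v)].$$
The product in the lemma has four such terms. The two with $k=h$ vanish. The others are $\Delta(g)[a^+d^+]$ and $-\Delta(g)[a^-d^-]$. ∎

Fix a row of the table and write $g_p=g_{p\lambda}$. From the definitions, $\Delta(g_p(x,\cdot))=\kappa(x)\,\omega_p$, where
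$$\omega_p=p^2-\lambda^2\ \text{ in row 1},\qquad \omega_p=p-\lambda\ \text{ in row 2},\qquad \omega_p=-1\ \text{ otherwise}.$$
Define the three-leg expression
$$Q_{pq}(x,y;u,v)=\langle\bar g_p(x,u)\,f_{pq}(x,y)\,g_q(x,v)\rangle/\kappa(x).$$

**Lemma 2 (symmetry).** $Q_{pq}(x,y;u,v)=Q_{pq}(y,x;v,u)=-Q_{qp}(y,x;u,v)$.

*Proof.* The second equality is $\langle\bar a\rangle=-\langle a\rangle$. We prove the first.

Let $g=f$, so that $\kappa Q=\langle f_{\lambda p}(x,u)f_{pq}(x,y)f_{q\lambda}(x,v)\rangle$. With $\{t\}=t-t^{-1}$, multiplying the three factors gives, in rows 1 and 2 respectively,
$$Q=pq\lambda\big(\{p/\lambda\}(xu+yv)+\{q/p\}(xy+uv)+\{\lambda/q\}(xv+yu)\big),$$
$$Q=(p-\lambda)(xu+yv)+(q-p)(xy+uv)+(\lambda-q)(xv+yu)+\delta^2(p-\lambda)(q-p)(\lambda-q).$$
Both are invariant under the simultaneous exchange $x\leftrightarrow y$, $u\leftrightarrow v$.

Let $g=c$, so that
$$Q=f^+_{pq}(x,y)\,\big(v-\phi(x_{q/\lambda})\big)-f^-_{pq}(x,y)\,\big(u-\phi(x_{p/\lambda})\big).$$
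By (2), the claim is equivalent to
$$\frac{\phi(x_{q/\lambda})-\phi(y_{p/\lambda})}{x_{q/\lambda}-y_{p/\lambda}}=\frac{\phi(x_{p/\lambda})-\phi(y_{q/\lambda})}{x_{p/\lambda}-y_{q/\lambda}}.$$
This holds because $(\phi(s)-\phi(t))/(s-t)$ depends only on $st$ in the multiplicative rows, and only on $s+t$ in the additive rows. ∎

## 4. Proof for type A

Put
$$T_{pq}(x,y)=\frac{[Q_{pq}(x,y;u,v)]}{f^\sigma_{pq}(x,y)},\qquad M_{prq}(z;x,y)=\frac{[\langle\bar g_p(z,u)\,e\,g_q(z,v)\rangle]}{\kappa(z)\,e^\sigma},\quad e=f_{pr}(z,x)f_{rq}(z,y).$$
Thus $L=M_{\beta_1\alpha_2\beta_2}(x;x_a,x_b)/(\mu(\beta_1)\nu(\beta_2))$ when $\alpha_1=\lambda$. We have three rules:
$$T_{rq}(z,y)\,T_{pr}(z,x)=\omega_rM_{prq}(z;x,y),\qquad T_{pq}(x,y)=T_{qp}(y,x),\qquad T_{qp}(x,y)\,T_{pq}(x,y)=\omega_p\omega_qI. \tag{8}$$
The first is Lemma 1, and the second is Lemma 2 together with (2). The third is a case of the first: here $e=f_{pq}\bar f_{pq}$ has equal components, so $M_{pqp}(x;y,y)=\omega_pI$ by (7).

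Now split both matrices, cancel the inner factors, and move the centre to $z$:
$$\begin{aligned}
M_{pqr}(y;x,z)\,M_{rpq}(x;z,y)
&=(\omega_p\omega_q)^{-1}\,T_{qr}(y,z)\,T_{pq}(y,x)\,T_{pq}(x,y)\,T_{rp}(x,z)\\
&=T_{rq}(z,y)\,T_{pr}(z,x)\\
&=\omega_r\,M_{prq}(z;x,y).
\end{aligned}$$
Every choice of $\mu,\nu$ satisfies $\mu(r)\nu(r)=-\omega_r$, so the normalisation removes the factor $\omega_r$:
$$\Pi=-\frac{M_{prq}(z;x,y)}{\mu(p)\,\nu(q)}.$$
The right side depends on $x,y,r$ only through the ratio $e^+/e^-$. Subtracting it from the same formula for $\Pi'$ gives
$$\Pi'-\Pi=-\frac{\langle\bar e\,e'\rangle}{\mu(p)\,\nu(q)\,\kappa(z)\,e^\sigma e'^{\sigma}}\;\big[g_p^{\sigma}(z,u)\,g_q^{-\sigma}(z,v)\big]. \tag{9}$$
The last matrix has rank one. By (3),
$$\langle\bar e\,e'\rangle=\langle f_{r'q}(z,y')\,f_{qr}(z,y)\,f_{rp}(z,x)\,f_{pr'}(z,x')\rangle$$
equals $-zA$ in the multiplicative family and $-2\delta A$ in the additive family, where $A$ is the left side of (5). This proves both directions, except at $\delta=0$.

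In row 2 the factor $-2\delta$ cancels $\kappa(z)$. In row 4 it multiplies the leg $c^+$, and $\delta c^+$ is a polynomial in $\delta$ with value $z$ at $\delta=0$. So (9) specialises at $\delta=0$ to $A$ times a nonzero matrix, which settles these cases too. ∎

## 5. Proof for type B

In this section $Q$ and $\omega$ refer to row 1 or row 2, according to the family, and $b=b_z$. Put
$$K_{pq}(x,y)=[\langle\bar c_{pr}(x,z)\,c_{\lambda r}(x,u)\,f_{pq}(x,y)\,f_{q\lambda}(x,v)\rangle]_{u\to v},\qquad X=x_{p/r},\quad Y=y_{q/r}.$$
By definition,
$$\Pi=\frac{b^-(Y)}{b^-(X)}\,K_{qp}(y,x)^{-1}K_{pq}(x,y).$$
Also put
$$H=\langle\bar c_{pr}(x,z)\,c_{\lambda r}(x,u)\,f_{p\lambda}(x,w)\rangle,\qquad S_p(x)=[H]_{u\to w}.$$
Lemma 1 with $g(w)=f_{p\lambda}(x,w)$ splits $K$:
$$\omega_pK_{pq}(x,y)=[Q_{pq}(x,y;u,v)]\,S_p(x).$$
By Lemma 2, the first factor only changes sign under $(x,p)\leftrightarrow(y,q)$. It is invertible by (8), so it cancels:
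$$\Pi=-\frac{\omega_q}{\omega_p}\,\frac{b^-(Y)}{b^-(X)}\,S_q(y)^{-1}S_p(x). \tag{10}$$
It remains to move the centre of $H$ from $x$ to $z$.

**Lemma 3.** *Let $W=w_{\lambda/r}$. Then*
$$H=\epsilon\,\langle m_p(u)\,b(X)\,\bar b(W)\rangle,$$
*where $m_p$ is a linearly independent pair of affine functions whose coefficients depend only on $p,\lambda,z$.*

*Proof.* In row 3, put $h=\lambda/p$ and $m_p=(u-hz,\ u-z/h)$. Both sides equal
$$r\big((X-W)u-(hX-W/h)z+\delta_1(h-1/h)\big).$$
In row 4, put $h=\lambda-p$ and $m_p=(u-z-h,\ u-z+h)$. Both sides equal
$$(X-W)(u-z)-h(X+W+2\delta z).$$
In rows 5 and 6, put
$$m_p^\pm=\frac{u-\phi\big((\zeta_\mp)_{\lambda/p}\big)}{\zeta_+-\zeta_-}.$$
The expression $H$ is affine in $w$. By Lemma 2 for $g=c$, it is therefore affine in $x$, and so in $X$. It suffices to compare the two sides at $X=\zeta_\pm$. There $z-\phi(X)=0$, so each side has only one term, namely $\epsilon\,(\zeta_\pm-W)\big(u-\phi((\zeta_\pm)_{\lambda/p})\big)$.

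In each case the zeros of $m_p^+$ and $m_p^-$ are generically distinct, which gives linear independence. ∎

Define invertible matrices $F_p$ and $G$ by
$$F_p\binom u1=\binom{m_p^+(u)}{m_p^-(u)},\qquad (1,-w)\,G=\epsilon\,\big(b^-(W),\,-b^+(W)\big).$$
Lemma 3 says that $S_p(x)=G\,\operatorname{diag}(b^+(X),b^-(X))\,F_p$. The matrix $G$ does not depend on $x$ or $p$, so it cancels in (10). With $e=b(X)\bar b(Y)$ we get
$$\Pi=-\frac{\omega_q}{\omega_p}\,F_q^{-1}\begin{pmatrix}e^+/e^-&0\\0&1\end{pmatrix}F_p .$$
Again $x,y,r$ enter only through $e^+/e^-$, and
$$\Pi'-\Pi=-\frac{\omega_q}{\omega_p}\,\frac{\langle\bar e\,e'\rangle}{e^-e'^-}\;F_q^{-1}\begin{pmatrix}1&0\\0&0\end{pmatrix}F_p .$$
By (4), $\langle\bar e\,e'\rangle$ is minus the left side of (6). This proves both directions. In row 4 the matrices $K,[Q],S,G,F$ are polynomial in $\delta$ and remain generically invertible at $\delta=0$, so that case is included. ∎

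## 6. The two matrices derived from $C1$

**Proposition 4.5 of [2]** (type A, equation $A2_{(0;0)}$). The matrix is
$$L=\begin{pmatrix}1&n\\0&-1\end{pmatrix},\qquad n=\frac{2(\beta_1-\alpha_2)}{x-x_a}+\frac{2(\beta_2-\alpha_2)}{x-x_b}.$$
So $\Pi=L_3L_1$ is upper unitriangular, with corner entry $n_1-n_3$. The terms with denominator $x-y$ cancel, leaving
$$n_1-n_3=\frac{2(p-r)}{z-x}+\frac{2(r-q)}{z-y}.$$
By (12) below, the corner entry of $\Pi'-\Pi$ is $-2A/\big((z-x)(z-y)(z-x')(z-y')\big)$, with $A$ as in (5).

**Proposition 4.8 of [2]** (type B, equation $D1$, which reads $x-y=x'-y'$). The matrix is
$$L=\begin{pmatrix}x&2(\beta_2-\alpha_2)\\1&0\end{pmatrix}\begin{pmatrix}1&x_c+\dfrac{2(\beta_1-\alpha_2)}{x-x_a}\\0&1\end{pmatrix}.$$
It does not contain $\alpha_1$. Adding $t$ to both $x$ and $x_a$ multiplies it on the left by $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, which cancels in $\Pi$. Hence $\Pi$ depends on $x,y,r$ only through $x-y$. Its lower left entry is $(x-y)/(2(\lambda-p))$, which gives the converse.

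This completes the proof of the theorem. ∎

## Appendix. Comparison with the formulas printed in [2]

This appendix only translates notation: it multiplies out (3) and (4). As in [2], $\theta_{ij}=\theta_i-\theta_j$ with $(\theta_1,\theta_2,\theta_3,\theta_4)=(\alpha_1,\alpha_2,\beta_1,\beta_2)$.

**Labels.** Our $(z,x,y,x',y';p,q,r,r',\lambda)$ is Kels's

- $(z_w,x_a,y_a,x_c,y_c;\gamma_2,\gamma_1,\alpha_2,\alpha_1,\beta_1)$ for type A;
- $(z_n,x_b,y_b,x_a,y_a;\gamma_1,\gamma_2,\beta_2,\beta_1,\alpha_2)$ for type B.

**Normalisations.** The two choices in Propositions 4.1 and 4.2, and the signs $\varepsilon_2$ in 4.3 and $\varepsilon$ in 4.4, are the choice of $\sigma$. The signs $\varepsilon$ in 4.1 and $\varepsilon_1$ in 4.3 are the choice of $(\mu,\nu)$. The choice of square root in 4.6 and 4.7 is the choice of $\zeta_-$. The printed matrices differ from ours by numerical constants, which do not affect (1). For $B3_{(1/2;0;1/2)}$ there is also a factor $1/\alpha_1$, which cancels in $\Pi$.

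**Type A.** Put $(p_1,\dots,p_4)=(\beta_1,\alpha_2,\beta_2,\alpha_1)$, $p_5=p_1$ and $(u_1,\dots,u_4)=(x_a,x_b,x_d,x_c)$. The numerator of (3) is $\langle\prod_if_{p_ip_{i+1}}(x,u_i)\rangle$.

With $t_i=p_{i+1}/p_i$, so that $\prod t_i=1$, row 1 gives
$$A3_{(0)}=\sum_i\{t_i\}\Big(x^2u_i-\prod_{j\ne i}u_j\Big)-x\sum_{i<j}\{t_it_j\}\,u_iu_j. \tag{11}$$
With $t_i=p_{i+1}-p_i$, so that $\sum t_i=0$, row 2 gives
$$A2_{(\delta;0)}=\sum_it_i\prod_{j\ne i}(x-u_j)+\delta^2\sum_i(x-u_i)\prod_{j\ne i}t_j. \tag{12}$$
The first sum in (12) expands as (11), with $\{t_i\}$ and $\{t_it_j\}$ replaced by $t_i$ and $t_i+t_j$. The coefficient of $x$ in the second sum is $(t_1+t_2)(t_1+t_3)(t_1+t_4)=\theta_{12}\theta_{34}(\theta_{13}+\theta_{24})$.

**Type C.** Here
$$P=E^+x_d-E^-x_c+P_0,\qquad P_0=E^-\phi(x_{\beta_1/\alpha_1})-E^+\phi(x_{\beta_2/\alpha_1}).$$
For $C3_{(\delta_1;0;\delta_3)}$ we have $\phi(t)=\delta_3t+\delta_1/t$ and
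$$E^+=(\beta_1x-\alpha_2x_a)(\alpha_2x-\beta_2x_b),\qquad E^-=(\alpha_2x-\beta_1x_a)(\beta_2x-\alpha_2x_b).$$
Therefore
$$\begin{aligned}P_0={}&\delta_1\alpha_1\Big(\alpha_2\{\beta_2/\beta_1\}x+\beta_1x_b-\beta_2x_a+\alpha_2^2\big(\tfrac{x_a}{\beta_2}-\tfrac{x_b}{\beta_1}\big)\Big)\\
&-\frac{\delta_3x}{\alpha_1}\Big(\big(\alpha_2^2(\beta_1x_b-\beta_2x_a)+\beta_1\beta_2(\beta_1x_a-\beta_2x_b)\big)x+\alpha_2(\beta_2^2-\beta_1^2)x_ax_b\Big).\end{aligned}$$

For $C2$ we have $E^\pm=R-\delta^2\theta_{23}\theta_{24}\pm\delta J$, where $R=(x-x_a)(x-x_b)$ and $J=\theta_{34}x-\theta_{24}x_a+\theta_{23}x_b$. Put $\Sigma=\theta_{13}+\theta_{14}$ and
$$U=2xJ-\theta_{34}R=\theta_{34}(x^2-x_ax_b)-(\theta_{23}+\theta_{24})(x_a-x_b)x.$$
Rows 4 and 6 give, respectively,
$$P_0=U-\delta\Sigma J+\delta^2\theta_{23}\theta_{24}\theta_{34},$$
$$P_0=\Sigma U-(\theta_{13}^2+\theta_{14}^2)J+\theta_{23}\theta_{24}\theta_{34}(\Sigma-2x)+2\theta_{34}x_ax_bx+2(\theta_{23}x_a-\theta_{24}x_b)x^2.$$
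These are the printed type-C polynomials.

**Type B.** Put $s=X_a+X_d$, $\pi=X_aX_d$, $\tilde s=X_b+X_c$ and $\tilde\pi=X_bX_c$. If $b_z(t)=(t-\zeta,1)$, then (4) is
$$B=\pi-\tilde\pi-\zeta(s-\tilde s).$$
In rows 5 and 6 it is
$$B=(\zeta_+-\zeta_-)\big(\pi\tilde s-\tilde\pi s-(\zeta_++\zeta_-)(\pi-\tilde\pi)+\zeta_+\zeta_-(s-\tilde s)\big).$$
The printed $B3$, centred at $z$, satisfies term by term
$$\frac{\alpha_1\alpha_2}{\beta_1\beta_2}\,B3_{(\delta_1;0;\delta_3)}=\tilde\pi-\pi+\frac{\delta_1(s-\tilde s)+\delta_3(\pi\tilde s-\tilde\pi s)}{z}.$$
This is $-B$ in row 3 and $B/(2z(\zeta_+-\zeta_-))$ in row 5.

For $B2$, use $\theta_{14}\theta_{23}-\theta_{13}\theta_{24}=-\theta_{12}\theta_{34}$ and put $\tau=\theta_{13}+\theta_{24}$. Row 4 gives
$$B=B2_{(\delta;0;0)}=x_ax_d-x_bx_c-\delta^2\theta_{12}\theta_{34}+\delta\big(x_a(z+\theta_{14})-x_b(z+\theta_{13})-x_c(z+\theta_{24})+x_d(z+\theta_{23})\big).$$
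Row 6 gives
$$\begin{aligned}\frac{B}{\zeta_--\zeta_+}=B2_{(1;0;1)}={}&x_a(z-\theta_{14}^2)-x_b(z-\theta_{13}^2)-x_c(z-\theta_{24}^2)+x_d(z-\theta_{23}^2)\\
&+\theta_{12}\theta_{34}(x_a+x_b+x_c+x_d+\tau)-\tau(x_ax_d-x_bx_c)-V,\end{aligned}$$
where
$$V=\theta_{12}(x_ax_c-x_bx_d)+\theta_{34}(x_ax_b-x_cx_d)+x_ax_d(x_b+x_c)-x_bx_c(x_a+x_d).$$

**Misprints in the arXiv text of [2].**

1. In the appendix formula for $A2$, the bracket $(\theta_{13}x_a+\theta_{23}x_d)$ should be $(\theta_{14}x_a+\theta_{23}x_d)$. The printed Lax matrix and Table 1 of [2] both agree with (12).
2. In the appendix formula for $B2_{(1;0;1)}$, the term $V$ has the wrong sign. Table 2 of [2] gives our equation (4).
3. In Proposition 4.5, the last argument of $A2$ should be $\gamma$ rather than $\beta$, as in [2, §3.1.1].

The converse part of the theorem shows that these corrections are necessary.

## References

1. A. P. Kels, *Interaction-round-a-face and consistency-around-a-face-centered-cube*, arXiv:2003.08883.
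2. A. P. Kels, *Lax matrices for lattice equations which satisfy consistency-around-a-face-centered-cube*, arXiv:2007.01196.
3. A. P. Kels, *Discrete integrable equations on face-centered cubics: consistency and Lax pairs of corner equations*, arXiv:2112.12211.
4. A. I. Bobenko and Yu. B. Suris, *Integrable systems on quad-graphs*, arXiv:nlin/0110004.
5. V. E. Adler, A. I. Bobenko and Yu. B. Suris, *Classification of integrable equations on quad-graphs. The consistency approach*, Comm. Math. Phys. 233 (2003), 513–543.
6. V. E. Adler and Yu. B. Suris, *Q4*, arXiv:nlin/0309030.
7. A. P. Kels, *Integrable systems on hexagonal lattices and consistency on polytopes with quadrilateral and hexagonal faces*, arXiv:2205.02720.
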